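\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{rhp}{Basic RH problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ord}{\mathrm{O}}
\newcommand{\model}{\mathrm{mod}}
\newcommand{\err}{\mathrm{err}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Perturbation series for the cubic NLS equation]{Perturbation series for the cubic nonlinear Schr\"odinger equation: sharp convergence threshold and large-time radius}
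\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the cubic nonlinear Schr\"odinger equation
\[
\ii u_t+u_{xx}+2\lambda|u|^2u=0,\qquad u(x,0)=\varphi(x),
\]
on the line, and ask when the expansion of its solution in powers of $\lambda$ converges for large times. For $\varphi\in L^1\cap L^2$ we prove that the convergence is geometric and uniform in the whole $(x,t)$ plane if $|\lambda|^{1/2}\|\varphi\|_{L^1}<\pi/2$. The constant is sharp in both the focusing and the defocusing case. For every nonzero Schwartz function $\varphi$ we prove that the radius of convergence at time $t$ has a limit as $t\to+\infty$, and we express this limit through the scattering coefficients of $\varphi$ at complex $\lambda$. No smallness or genericity assumption is needed for this formula.
\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem for the cubic nonlinear Schr\"odinger (NLS) equation
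\begin{subequations}\label{nls}
\begin{alignat}{2}
&\ii u_t+u_{xx}+2\lambda|u|^2u=0,&\qquad&x\in\R,\quad t\in\R,\\
&u(x,0)=\varphi(x),&&x\in\R,
\end{alignat}
\end{subequations}
where $\lambda>0$ is the focusing case and $\lambda<0$ the defocusing one. Iteration of Duhamel's formula gives the perturbation series
\begin{equation}\label{series}
\sum_{n\ge0}\lambda^nu_n(x,t),\qquad
u_0=\e^{\ii t\partial_x^2}\varphi,\qquad
u_{n+1}=2\ii\sum_{j+l+m=n}\int_0^t\e^{\ii(t-s)\partial_x^2}(u_j\bar u_lu_m)(s)\,\dd s .
\end{equation}
We denote by $\rho(t)$ the infimum over $x\in\R$ of its radius of convergence. The problem is to determine $\rho(t)$ for large $t$.

\subsubsection*{The perturbation series}
Expansions of the form \eqref{series} are a basic tool in the local theory of dispersive equations \cite{BT,Ch}. For integrable equations they were summed formally by Rosales \cite{Ro}. In fiber optics \eqref{series} is the Volterra, or regular perturbation, model of the channel \cite{VSB}. Its partial sums are also the output of truncated Carleman linearization (see \cite{DPVW,PDC} for this identification), on which many quantum algorithms for nonlinear equations are based \cite{Liu}.

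The contraction argument gives $\rho(t)\ge c|t|^{-1/2}\|\varphi\|_{L^2}^{-2}$. The conservation laws do not improve this bound. They control the solution for real $\lambda$, whereas the radius depends on complex $\lambda$, for which the equation becomes a two-component AKNS system \cite{AKNS} without a positive conserved quantity. Moreover, the cubic nonlinearity is of long range, and $t^{1/2}u_n$ grows like $(\log t)^n$.

\subsubsection*{Convergence for large times}
The criteria for convergence of Carleman linearization at all times in \cite{Liu,WWL,DPVW} are sufficient conditions. They rely on dissipation, on strict stability or on nonresonance of the linear part, and none of them applies to \eqref{nls}. The closest exact result is due to Pandita, Das, Cadet, Rowshan Farzad and Wang \cite[Theorem 4]{PDC}. They use the Cole--Hopf transformation to compute the limit of the radius for the periodic viscous Burgers equation with sinusoidal data.

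For the AKNS system, Masaki, Segata and Uriya \cite{MSU} prove global existence and asymptotics for data that are sufficiently small in an exponentially weighted space. For its nonlocal reduction, global existence for small data is proved in \cite{ZF,RS22,Ta}. Long-time asymptotics for that reduction are derived in \cite{RS19}, assuming that the argument of a certain spectral function stays in $(-\pi,\pi)$.

\subsubsection*{Results}
We prove that
\begin{equation}\label{main1}
\rho(t)\ge\frac{\pi^2}{4\|\varphi\|_{L^1}^2}\quad\text{for all }t,
\qquad\text{and}\qquad
\lim_{t\to+\infty}\rho(t)=\rho_\infty .
\end{equation}
To describe $\rho_\infty$, let $a(k,\lambda)$ and $b(k,\lambda)$ be the Zakharov--Shabat scattering coefficients of $\varphi$, which are entire in $\lambda$, and put $\nu(k,\lambda)=\frac1{2\pi}\log\bigl(a(k,\lambda)\overline{a(k,\bar\lambda)}\bigr)$. Then $\rho_\infty$ is the radius of the largest disc centered at $\lambda=0$ in which, for every real $k$,
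\[
a(k,\cdot)\ \text{has no zeros}\qquad\text{and}\qquad b(k,\cdot)\,\Gamma\bigl(1+\ii\nu(k,\cdot)\bigr)\ \text{has no poles}.
\]
For $\varphi\ge0$ the two quantities in \eqref{main1} coincide. In that case the series diverges at all large times as soon as $|\lambda|$ exceeds the soliton threshold of the focusing equation, even if the equation being solved is the defocusing one. To our knowledge, no exact threshold of this kind was known for a nonlinear dispersive equation with general data.

\subsubsection*{Methods}
We continue the Riemann--Hilbert (RH) problem for \eqref{nls} to complex $\lambda$. The first bound in \eqref{main1} comes from the fact that the scattering matrix has positive real part. This gives a vanishing lemma in the spirit of Zhou \cite{Z1}. The constant $\pi/2$ is the one found by Klaus and Shaw \cite{KS} for the absence of eigenvalues at real coupling.

For large $t$ we use the nonlinear steepest descent method \cite{DZ,DIZ} and the parabolic cylinder model of Its \cite{Its}. The scalar conjugation with a complex exponent follows \cite{RS19,BRS}, but here the size of $\Im\nu$ is not restricted. Divergence beyond a zero of $a$ is proved without solving the RH problem there. We adapt the argument of Yang and Lee \cite{YL} on zeros of partition functions to the tau function.

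\subsubsection*{Organization of the paper}
Section \ref{sec:ist} sets up the inverse scattering transform for complex $\lambda$. Section \ref{sec:all} proves convergence for all times, Theorem \ref{th:all}. Section \ref{sec:lta} treats large times: convergence for $|\lambda|<\rho_\infty$ is Theorem \ref{th:conv}, divergence for $|\lambda|>\rho_\infty$ is Theorem \ref{th:div}, and the sharpness of $\pi/2$ is Corollary \ref{cor:sharp}. A growth estimate for the tau function is proved in Appendix \ref{app}.

\section{Inverse scattering transform with complex coupling}\label{sec:ist}

Unless stated otherwise, $\varphi\not\equiv0$ is a Schwartz function. We write $\|\cdot\|_p$ for the norm of $L^p(\R)$, $\C^\pm$ for the upper and lower half-planes, $H^2_\pm$ for their Hardy spaces, and $P_\pm$ for the orthogonal projections of $L^2(\R)$ onto $H^2_\pm$. We also put $\sigma_3=\operatorname{diag}(1,-1)$ and $f^*(k,\lambda)=\overline{f(\bar k,\bar\lambda)}$. For a function of $(x,t;\lambda)$, the star is the same reflection in $\lambda$ alone.

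The contraction argument in $H^1$ and the conservation laws show that the solution $u(x,t;\lambda)$ is real analytic in $\lambda\in\R$, with Taylor series \eqref{series} at $0$. So at every real $\lambda$ inside its disc of convergence, the series sums to the solution.

\subsection{Direct scattering}

For real $k$ put $\psi=\varphi(x)\e^{2\ii kx}$, and let $Y(x,k,\lambda)$ solve the Zakharov--Shabat system
\begin{equation}\label{zs}
Y_x=VY,\qquad V=\begin{pmatrix}0&\psi\\-\lambda\bar\psi&0\end{pmatrix},\qquad Y(-\infty)=I .
\end{equation}
The scattering matrix $S=Y(+\infty)$ is entire in $\lambda$ and has the form
\[
S=\begin{pmatrix}a&b\\-\lambda b^*&a^*\end{pmatrix},\qquad aa^*+\lambda bb^*=1 .
\]
The following facts are classical \cite{AKNS,BC} and hold locally uniformly in $\lambda$. The function $a$ is smooth on $\R$ with bounded derivatives. It extends holomorphically to $\C^+$, and in $\overline{\C^+}$ it satisfies
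\begin{equation}\label{abound}
|a-1|\le\cosh\bigl(|\lambda|^{1/2}\|\varphi\|_1\bigr)-1,\qquad a=1+\ord(k^{-1})\quad\text{as }k\to\infty .
\end{equation}
The function $b(\cdot,\lambda)$ belongs to the Schwartz class $\mathcal S$. We set $b_0(k)=b(k,0)=\int\psi\,\dd x$.

\begin{proposition}[properties of $S$]\label{pr:S}
\leavevmode
\begin{enumerate}[\rm(i)]
\item If $\|\varphi\|_1=1$ and $|\lambda|\le\pi^2/4$, then, with an absolute constant $C$,
\[
\|S-I\|_{L^2(\dd k)}\le C\|\varphi\|_2,\qquad \|b-b_0\|_{L^1(\dd k)}\le C\|\varphi\|_2^2 .
\]
\item Let $0<L\coloneqq|\lambda|^{1/2}\|\varphi\|_1<\pi/2$. Equip row vectors with the inner product $\langle v,w\rangle=v_1\bar w_1+|\lambda|v_2\bar w_2$. Then
\begin{equation}\label{accr}
\Re\langle wS(k,\lambda),w\rangle\ge\e^{-L}\cos L\;\langle w,w\rangle,\qquad k\in\R,\quad w\in\C^2 .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
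(i) By Plancherel's theorem, the integral of $\psi$ over any interval has $L^2(\dd k)$ norm at most $\sqrt\pi\|\varphi\|_2$. Applying the Minkowski and Gronwall inequalities to $Y-I=\int^xV+\int^xV(Y-I)$, we get $\sup_x\|Y(x)-I\|_{L^2(\dd k)}\le C\|\varphi\|_2$. The second column of \eqref{zs} gives
\[
b-b_0=-\lambda\int_\R\bar\psi(y)\,Y_{12}(y)\Bigl(\int_y^\infty\psi\,\dd x\Bigr)\dd y ,
\]
and the second bound follows from the Cauchy--Schwarz inequality in $k$.

(ii) Let $w\ne0$. The row $w(x)=wSY(x)^{-1}$ goes from $wS$ at $x=-\infty$ to $w$ at $x=+\infty$, and $w'(x)=-w(x)V$. In the norm just defined, $|w'(x)|=|\lambda|^{1/2}|\varphi(x)|\,|w(x)|$. Hence $|wS|\ge\e^{-L}|w|$, and the path $w(x)/|w(x)|$ on the unit sphere of $\C^2=\R^4$ has length at most $L$. The angle between $wS$ and $w$ is therefore at most $L$.
\end{proof}

\subsection{Spectral functions}

Define
\[
\rho_a=\inf\{|\lambda|:\ a(k,\lambda)=0\text{ for some }k\in\R\}.
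\]
By \eqref{abound}, $\rho_a>0$ and $a(k,\cdot)$ has order at most $1/2$. Since $\Re\partial_\lambda a(k,0)=-|b_0(k)|^2/2$, the function $a(k,\cdot)$ is nonconstant for some $k$, and so it has a zero. Thus $\rho_a<\infty$. The infimum is attained because $a\to1$ as $k\to\pm\infty$.

For real $k$ and $|\lambda|<\rho_a$ we put
\begin{equation}\label{spec}
r_1=-\frac{\lambda b^*}{a},\qquad r_2=-\frac b{a^*},\qquad \nu=\frac1{2\pi}\log(aa^*),
\end{equation}
where the logarithm is holomorphic in $\lambda$ and $\nu(k,0)=0$. These three functions are holomorphic in $\lambda$ with values in $\mathcal S$, and
\begin{equation}\label{sym}
1+r_1r_2=\e^{-2\pi\nu},\qquad r_1=\lambda r_2^*,\qquad\nu^*=\nu .
\end{equation}

\begin{definition}\label{def}
The number $\rho_\infty$ is the largest $\rho\le\rho_a$ such that, for every $k\in\R$, the meromorphic function $\lambda\mapsto b(k,\lambda)\Gamma(1+\ii\nu(k,\lambda))$ has no pole in $|\lambda|<\rho$.
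\end{definition}

We have $\rho_\infty>0$, since $\nu\to0$ uniformly in $k$ as $\lambda\to0$. With $\mathbb N=\{1,2,\dots\}$, let
\[
\mathcal G=\bigl\{(c_1,c_2,\nu)\in\C^3:\ 1+c_1c_2=\e^{-2\pi\nu},\quad c_1\ne0\text{ if }\nu\in\ii\mathbb N,\quad c_2\ne0\text{ if }\nu\in-\ii\mathbb N\bigr\}.
\]

\begin{proposition}\label{pr:G}
If $\rho<\rho_\infty$, the values $(r_1,r_2,\nu)(k,\lambda)$ with $k\in\R$ and $|\lambda|\le\rho$ lie in a compact subset of $\mathcal G$.
\end{proposition}

\begin{proof}
Suppose that $\nu(k,\lambda_0)\in\ii\mathbb N$ with $|\lambda_0|\le\rho$. Then $\nu(k,\cdot)$ is nonconstant. By \eqref{sym}, the order of the zero of $r_1r_2$ at $\lambda_0$ equals the order of the pole of $\Gamma(1+\ii\nu)$. Since $r_2\Gamma(1+\ii\nu)$ is regular there, $r_1(k,\lambda_0)\ne0$. The case $\nu\in-\ii\mathbb N$ reduces to this one by $\lambda_0\mapsto\bar\lambda_0$ and \eqref{sym}. Finally, the triple tends uniformly to $(0,0,0)\in\mathcal G$ as $k\to\pm\infty$.
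\end{proof}

\subsection{Riemann--Hilbert problem}

Let $|\lambda|<\rho_a$ and $\theta=kx+2k^2t$.

\begin{rhp}
Find a $2\times2$ matrix $M(x,t,k)$ such that $M-I$ belongs to $H^2_\pm$ in $\C^\pm$ and
\begin{equation}\label{jump}
M_+=M_-\begin{pmatrix}1+r_1r_2&r_2\e^{-2\ii\theta}\\r_1\e^{2\ii\theta}&1\end{pmatrix},\qquad k\in\R .
\end{equation}
\end{rhp}

Consider a row $m$ satisfying \eqref{jump}, with $m-n\in H^2_\pm$ for a constant row $n$. Put $\mu=(m_{1-},m_{2+})$. The jump condition reads
\begin{equation}\label{row}
m_{1+}=\mu_1+r_1\e^{2\ii\theta}\mu_2,\qquad m_{2-}=\mu_2-r_2\e^{-2\ii\theta}\mu_1 .
\end{equation}
So the problem is equivalent to $\mu_1=n_1-P_-(r_1\e^{2\ii\theta}\mu_2)$ and $\mu_2=n_2+P_+(r_2\e^{-2\ii\theta}\mu_1)$. Write $\mu_1-n_1=\int_0^\infty g_1(s)\e^{-\ii ks}\dd s$ and $\mu_2-n_2=\int_0^\infty g_2(s)\e^{\ii ks}\dd s$. We obtain the Marchenko system
\begin{equation}\label{mar}
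g_1=-K_1g_2-n_2f_1,\qquad g_2=K_2g_1+n_1f_2 .
\end{equation}
Here $f_j(s)=F_j(2x+s)$, and $K_j$ is the Hilbert--Schmidt operator on $L^2(0,\infty)$ with kernel $F_j(2x+s+s')$, where
\[
F_1(y)=\frac1{2\pi}\int_\R r_1\e^{\ii ky+4\ii k^2t}\dd k,\qquad F_2(y)=\frac1{2\pi}\int_\R r_2\e^{-\ii ky-4\ii k^2t}\dd k .
\]
Define the tau function
\[
\tau(x,t;\lambda)=\det(I+K_2K_1).
\]
It is holomorphic in $|\lambda|<\rho_a$ and equals $1$ at $\lambda=0$. If $\tau=0$, there is a nonzero row solution with $n=0$. If $\tau\ne0$, the RH problem has a unique solution. In that case we put $M_1=\lim_{k\to\ii\infty}k(M-I)$ and
\begin{equation}\label{q}
q=2\ii(M_1)_{12}=-\frac1\pi\int_\R\mu_1r_2\e^{-2\ii\theta}\dd k,\qquad\tilde q=2\ii(M_1)_{21},
\end{equation}
where $\mu$ corresponds to $n=(1,0)$.

\begin{proposition}[continuation in $\lambda$]\label{pr:cont}
For fixed $(x,t)$, the functions $q$ and $\tilde q$ are meromorphic in $|\lambda|<\rho_a$ and holomorphic where $\tau\ne0$. The Taylor series of $q$ at $\lambda=0$ is \eqref{series}. Moreover, $\tilde q=\lambda q^*$ and
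\begin{equation}\label{dyson}
\tau\tau_{xx}-\tau_x^2=\lambda qq^*\tau^2 .
\end{equation}
\end{proposition}

\begin{proof}
The first claim follows from \eqref{mar} and the analytic Fredholm theorem. For small $\lambda>0$, $a$ has no zeros in $\overline{\C^+}$. The classical inverse scattering transform \cite{ZS,FT} then gives $\tau\ne0$ and
\[
q=u,\qquad\tilde q=\lambda\bar u,\qquad2\ii\,\partial_x(M_1)_{11}=\lambda|u|^2 .
\]
The kernel of $\partial_x(K_2K_1)$ is $-2f_2(s)f_1(s')$. For $n=(1,0)$ this yields Dyson's formula (cf.\ \cite{Dy})
\[
\partial_x\log\tau=-2\int_0^\infty f_1\,(I+K_2K_1)^{-1}f_2\,\dd s=2g_1(0)=2\ii(M_1)_{11}.
\]
So all the identities hold for small $\lambda>0$, and they extend by the identity theorem.
\end{proof}

The RH problem breaks down at $|\lambda|=\rho_a$, but the tau function does not.

\begin{proposition}[growth of the tau function]\label{pr:tau}
The function $\tau$ extends to an entire function of $\lambda$, jointly smooth in $(x,\lambda)$, and $\tau\to1$ as $x\to+\infty$ for fixed $t$ and $\lambda$. For all $R,C_0>0$ there is $C$ such that
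\begin{equation}\label{taubound}
|\tau(x,t;\lambda)|\le\e^{Ct^4},\qquad|\lambda|\le R,\quad|x|\le C_0t,\quad t\ge1 .
\end{equation}
\end{proposition}

\begin{proof}
See Appendix \ref{app}.
\end{proof}

\section{Convergence for all times}\label{sec:all}

Normalize $\|\varphi\|_1=1$, and let $|\lambda|=L^2$ with $0<L<\pi/2$. Constants in this section depend only on $L$. Taking $w=(1,0)$ and $w=(0,1)$ in \eqref{accr}, we find that $\Re a$ and $\Re a^*$ are at least $\e^{-L}\cos L$. In particular $\rho_a\ge\pi^2/4$.

The matrix $S_\theta=\e^{-\ii\theta\sigma_3}S\e^{\ii\theta\sigma_3}$ also satisfies \eqref{accr}, because $\e^{\ii\theta\sigma_3}$ preserves the inner product. For a row solution $m$, formulas \eqref{spec} and \eqref{row} give $\mu S_\theta=(am_{1+},\,a^*m_{2-})$. Therefore
\[
w\coloneqq\mu-n\in H^2_-\times H^2_+,\qquad wS_\theta+n(S_\theta-I)=\mu S_\theta-n\in H^2_+\times H^2_- .
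\]
These two spaces are orthogonal. Pairing the second expression with $w$ and using \eqref{accr}, we obtain
\begin{equation}\label{apriori}
\|w\|_2\le C\|n(S_\theta-I)\|_2\le C|n|\,\|\varphi\|_2 .
\end{equation}
The case $n=0$ shows that $\tau\ne0$. Since $L$ was arbitrary, $q(x,t;\cdot)$ is holomorphic in $|\lambda|<\pi^2/4$ for all $(x,t)$.

Now take $n=(1,0)$. Since $u_0=\frac1\pi\int b_0\e^{-2\ii\theta}\dd k$, formula \eqref{q} gives
\[
q-u_0=\frac1\pi\int_\R\Bigl(b-b_0+b\,\frac{w_1+1-a^*}{a^*}\Bigr)\e^{-2\ii\theta}\dd k .
\]
By \eqref{apriori} and Proposition \ref{pr:S}(i), $|q-u_0|\le C\|\varphi\|_2^2$ on the circle $|\lambda|=L^2$. Cauchy's inequality gives $|u_n|\le C\|\varphi\|_2^2L^{-2n}$ for $n\ge1$. The normalization can be removed because $u_n$ is homogeneous of degree $2n+1$ in $\varphi$.

Finally, let $\varphi\in L^1\cap L^2$, and approximate it in both norms by Schwartz functions. By the Strichartz estimates and the global $L^2$ theory \cite{Ts}, each $u_n$ and the solution $u$ converge in $C([-T,T];L^2)$ for every $T$. Uniform bounds on $u_n$, and on the difference between $u$ and a partial sum, therefore pass to the limit. We have proved the following result.

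\begin{theorem}[convergence for all times]\label{th:all}
For every $L\in(0,\pi/2)$ there is $C_L$ such that, for all nonzero $\varphi\in L^1(\R)\cap L^2(\R)$,
\[
\|u_n\|_{L^\infty(\R^2)}\le C_L\,\frac{\|\varphi\|_2^2}{\|\varphi\|_1}\Bigl(\frac{\|\varphi\|_1}{L}\Bigr)^{2n},\qquad n\ge1 .
\]
If $\lambda$ is real and $\kappa\coloneqq|\lambda|\,\|\varphi\|_1^2/L^2<1$, the solution of \eqref{nls} satisfies
\[
\Bigl\|u-\sum_{n=0}^N\lambda^nu_n\Bigr\|_{L^\infty(\R^2)}\le C_L\,\frac{\|\varphi\|_2^2}{\|\varphi\|_1}\,\frac{\kappa^{N+1}}{1-\kappa},\qquad N\ge0 .
\]
\end{theorem}

\begin{remark}
The estimates are invariant under the scaling and the Galilean symmetry of \eqref{nls}. The number of terms needed for a given uniform accuracy does not depend on time.
\end{remark}

\section{Long-time asymptotic analysis}\label{sec:lta}

\subsection{Steepest descent with unrestricted winding}

We return to Schwartz data. For $t\ge1$ put
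\[
k_0=-\frac x{4t},\qquad h=(8t)^{-1/2},\qquad k=k_0+hz,\qquad\text{so that}\quad2\theta=\frac{z^2}2-4tk_0^2 .
\]
Fix compact sets $\mathcal D\subset\{|\lambda|<\rho_a\}$ and $\mathcal K\subset\mathcal G$. We assume that
\begin{equation}\label{hyp}
\lambda\in\mathcal D,\qquad(c_1,c_2,\nu_0)\coloneqq(r_1,r_2,\nu)(k_0,\lambda)\in\mathcal K .
\end{equation}
Constants in this subsection depend only on $\varphi$, $\mathcal D$ and $\mathcal K$. In particular, they are uniform in $k_0\in\R$.

\subsubsection{1st transformation}
The function
\[
\delta(k)=\exp\Bigl(\ii\int_{-\infty}^{k_0}\frac{\nu(s)}{s-k}\,\dd s\Bigr)=(k-k_0)^{\ii\nu_0}\e^{\chi(k)},\qquad\chi(k)=-\ii\int_{-\infty}^{k_0}\nu'(s)\log(k-s)\,\dd s,
\]
satisfies $\delta_+=\delta_-(1+r_1r_2)$ on $(-\infty,k_0)$, and $\delta=1+\ord(k^{-1})$ at infinity. Since $\nu$ is bounded in $\mathcal S$,
\begin{equation}\label{dest}
|\chi(k_0)|\le C,\qquad|\chi(k)-\chi(k_0)|\le C|k-k_0|^{1/2},\qquad|\log\delta(k)|\le C+C\log^+\frac1{|k-k_0|}.
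\end{equation}
The first bound follows from $\chi(k_0)=\ii\int_{-\infty}^{k_0}(\nu(s)-\nu_0\mathbf 1_{s>k_0-1})(s-k_0)^{-1}\dd s$. The second follows from the Cauchy--Schwarz inequality and $\|\log(w+\cdot)-\log(\cdot)\|_{L^2(0,\infty)}\le C|w|^{1/2}$. They imply the third for $|k-k_0|\le1$. Away from the endpoint, the third is the usual bound for a Cauchy integral with smooth density.

Put
\begin{equation}\label{gamma}
\gamma=h^{\ii\nu_0}\e^{\chi(k_0)+2\ii tk_0^2},\qquad\delta_h(z)=\frac{\delta(k_0+hz)}{h^{\ii\nu_0}\e^{\chi(k_0)}}=z^{\ii\nu_0}\exp\ord\bigl(|hz|^{1/2}\bigr).
\end{equation}
Note that $\gamma$ is holomorphic and nonzero in $|\lambda|<\rho_a$, and that $|\gamma|^2\asymp t^{\Im\nu_0}$. Define
\[
M^{(1)}(z)=\gamma^{-\sigma_3}M(k_0+hz)\,\e^{2\ii tk_0^2\sigma_3}.
\]
Its jump $J^{(1)}$ is the matrix in \eqref{jump} with $2\theta$ replaced by $z^2/2$, and
\begin{equation}\label{norm}
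M^{(1)}\delta_h^{-\sigma_3}=\gamma^{-\sigma_3}M\delta^{-\sigma_3}\gamma^{\sigma_3}.
\end{equation}

\subsubsection{2nd transformation}
We open lenses of height one in the $z$ plane. We do not conjugate by $\delta_h$ near $z=0$, so the singularity of $\delta_h$ at the origin never enters, however strong it is.

Let $\tilde r_j=r_j/(1+r_1r_2)$. Fix a function $\phi$ whose Fourier transform is smooth, compactly supported and constant near $0$, with $\int\phi=1$. For $f\in\{r_1,r_2,\tilde r_1,\tilde r_2\}$ put $f^h(k)=h^{-1}\int f(s)\phi((k-s)/h)\,\dd s$. This function is entire. Since all moments of $\phi$ of positive order vanish, for every $N$ we have
\begin{equation}\label{approx}
\begin{gathered}
|f^h(k)-f(k)|\le C_Nh^N(1+|k|)^{-2},\qquad k\in\R,\\
|f^h(k)|\le C(1+|k|)^{-2},\qquad|f^h(k)-f(k_0)|\le Ch(1+|z|),\qquad|\Im z|\le1 .
\end{gathered}
\end{equation}
Let $Q=\{|\Re z|<1,\ |\Im z|<1\}$ and $\Omega_0=\{|\Im z|>1\}$. For $j=1,\dots,4$, let $\Omega_j$ be the part of $\{|\Re z|>1,\ 0<|\Im z|<1\}$ in the $j$th quadrant. Put
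\begin{alignat*}{2}
\Lambda_1&=\begin{pmatrix}1&0\\-r_1^h\e^{\ii z^2/2}&1\end{pmatrix},&\qquad
\Lambda_2&=\begin{pmatrix}1&-\tilde r_2^h\e^{-\ii z^2/2}\\0&1\end{pmatrix},\\
\Lambda_3&=\begin{pmatrix}1&0\\\tilde r_1^h\e^{\ii z^2/2}&1\end{pmatrix},&
\Lambda_4&=\begin{pmatrix}1&r_2^h\e^{-\ii z^2/2}\\0&1\end{pmatrix},
\end{alignat*}
and define
\[
M^{(2)}=M^{(1)}W,\qquad W=\begin{cases}I,&z\in Q,\\\delta_h^{-\sigma_3},&z\in\Omega_0,\\\Lambda_j\delta_h^{-\sigma_3},&z\in\Omega_j,\ j=1,\dots,4 .\end{cases}
\]
In $\Omega_j$ the exponential in $\Lambda_j$ has modulus $\e^{-|\Re z\,\Im z|}$. So for fixed $t$ the matrices $W^{\pm1}$ are bounded. By \eqref{norm}, $M^{(2)}$ is normalized to $I$ at infinity. Its jump $J^{(2)}$ is supported on $\R\cup\Sigma$, where
\[
\Sigma=\partial Q\cup\{|\Im z|=1\}\cup[-1,1].
\]
If $f^h$ is replaced by $f$, then on $\R$ we have $J^{(1)}=\Lambda_4\Lambda_1^{-1}=\Lambda_3(1+r_1r_2)^{\sigma_3}\Lambda_2^{-1}$, and the jump on $\R\setminus[-1,1]$ cancels exactly. On that set $|\delta_h^{\pm1}|\le Ch^{-C}$ by \eqref{dest}. Taking $N$ large in \eqref{approx}, we get
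\begin{equation}\label{realjump}
|J^{(2)}-I|\le Ch^2(1+|k_0+hz|)^{-2},\qquad z\in\R\setminus[-1,1].
\end{equation}

\subsubsection{Model RH problem}
Let $W^0$ and $\Lambda_j^0$ be obtained from $W$ and $\Lambda_j$ by replacing $f^h$ with $f(k_0)$ and $\delta_h$ with $z^{\ii\nu_0}$. We use the classical parabolic cylinder solution \cite{Its,DZ}, and check that it exists on all of $\mathcal G$. Put
\begin{equation}\label{beta}
\begin{aligned}
\beta_1&=\frac{\e^{\ii\pi/4+\pi\nu_0/2}}{\sqrt{2\pi}}\,c_2\Gamma(1+\ii\nu_0)=\frac{\sqrt{2\pi}\,\e^{-\ii\pi/4-\pi\nu_0/2}}{c_1\Gamma(-\ii\nu_0)},\\
\beta_2&=\frac{\e^{3\ii\pi/4+\pi\nu_0/2}}{\sqrt{2\pi}}\,c_1\Gamma(1-\ii\nu_0)=\frac{\sqrt{2\pi}\,\e^{-3\ii\pi/4-\pi\nu_0/2}}{c_2\Gamma(\ii\nu_0)}.
\end{aligned}
\end{equation}
For $\nu_0\notin\ii\mathbb Z$ the two expressions in each line agree, by the reflection formula and $c_1c_2=\e^{-2\pi\nu_0}-1$. Such points are dense in $\mathcal G$, and at every point of $\mathcal G$ at least one expression in each line is regular. Thus $\beta_1,\beta_2$ are continuous on $\mathcal G$, and $\beta_1\beta_2=\nu_0$.

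Let $(\omega_1,\omega_2)=(\e^{-3\ii\pi/4},\e^{-\ii\pi/4})$ for $\Psi_+$ and $(\omega_1,\omega_2)=(\e^{\ii\pi/4},\e^{3\ii\pi/4})$ for $\Psi_-$, and define the entire matrices
\[
\Psi_\pm(z)=\begin{pmatrix}\omega_1^{-\ii\nu_0}D_{\ii\nu_0}(\omega_1z)&\beta_1\omega_2^{1+\ii\nu_0}D_{-\ii\nu_0-1}(\omega_2z)\\[2pt]\beta_2\omega_1^{1-\ii\nu_0}D_{\ii\nu_0-1}(\omega_1z)&\omega_2^{\ii\nu_0}D_{-\ii\nu_0}(\omega_2z)\end{pmatrix}.
\]
We need the following properties of the parabolic cylinder functions \cite[Ch.~12]{DLMF}:
\begin{gather}
D_p'+\tfrac\zeta2D_p=pD_{p-1},\qquad D_p'-\tfrac\zeta2D_p=-D_{p+1},\label{D1}\\
D_p(\zeta)=\e^{-\ii\pi p}D_p(-\zeta)+\frac{\sqrt{2\pi}}{\Gamma(-p)}\e^{-\ii\pi(p+1)/2}D_{-p-1}(\ii\zeta),\label{D2}\\
D_p(\zeta)=\zeta^p\e^{-\zeta^2/4}\bigl(1+\ord(\zeta^{-2})\bigr),\qquad\zeta\to\infty,\quad|\arg\zeta|\le\pi/2,\label{D3}
\end{gather}
the last one locally uniformly in $p$. By \eqref{D1}, both $\Psi_\pm$ solve
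\[
\Psi'=\begin{pmatrix}-\ii z/2&\ii\beta_1\\-\ii\beta_2&\ii z/2\end{pmatrix}\Psi .
\]
Their columns satisfy
\begin{equation}\label{cols}
\Psi_+^{[1]}=\Psi_-^{[1]}+c_1\Psi_+^{[2]},\qquad\Psi_+^{[2]}=\Psi_-^{[2]}+c_2\Psi_-^{[1]}.
\end{equation}
Indeed, \eqref{D2} and \eqref{beta} give the first entry of the first relation and the second entry of the second. When $\nu_0\notin\ii\mathbb Z$, either entry determines a solution of the differential equation. The general case follows by continuity.

By \eqref{cols}, the matrix equal to $\Psi_\pm\e^{\ii z^2\sigma_3/4}$ in $\C^\pm$ has the jump $J^{(1)}$ with $r_j$ replaced by $c_j$. Define
\[
M^\model=\Psi_\pm\e^{\ii z^2\sigma_3/4}W^0,\qquad z\in\C^\pm .
\]
It has no jump on $\R\setminus[-1,1]$. We denote its jump on $\Sigma$ by $J^\model$.

For $\pi/4\le|\arg z|\le3\pi/4$, formula \eqref{D3} gives
\begin{equation}\label{modas}
M^\model=I+\frac1z\begin{pmatrix}0&\beta_1\\\beta_2&0\end{pmatrix}+\ord(z^{-2}).
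\end{equation}
Consider the remaining sector in the $j$th quadrant. By \eqref{cols}, the columns of $\Psi_\pm\e^{\ii z^2\sigma_3/4}\Lambda_j^0$ there are again covered by \eqref{D3}. This proves \eqref{modas} in $\Omega_j$. On the part of the sector where $|\Im z|\ge1$ we have $z^{\ii\nu_0\sigma_3}\Lambda_j^0z^{-\ii\nu_0\sigma_3}=I+\ord(\e^{-|z|/2})$, so \eqref{modas} holds there too. The differential equation is traceless, so $\det M^\model=1$. In particular $(M^\model)^{\pm1}$ is bounded in the whole plane, uniformly on $\mathcal K$.

\subsubsection{Error estimate}
On the bounded part of $\Sigma$, the function $\delta_h$ occurs only at points with $|z|\ge1$. On the four rays of $\Sigma$, the only nontrivial entry of $J^{(2)}$ is $f^h\delta_h^{\pm2}\e^{\mp\ii z^2/2}$ up to sign, and the exponential has modulus $\e^{-|\Re z|}$. Hence \eqref{gamma} and \eqref{approx} give
\[
|J^{(2)}-J^\model|\le Ch^{1/2}\e^{-|z|/2},\qquad z\in\Sigma .
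\]
Together with \eqref{realjump}, this shows that the jump of $M^\err=M^{(2)}(M^\model)^{-1}$ on the fixed contour $\R\cup\Sigma$ satisfies
\[
\|J^\err-I\|_{L^1\cap L^\infty}\le Ch^{1/2}.
\]
For large $t$ this is a small-norm problem in $L^2$. Its homogeneous version has only the zero solution, and its normalized solution satisfies $\lim_{z\to\ii\infty}z(M^\err-I)=\ord(h^{1/2})$.

For fixed $t$, all our transformations are multiplications by bounded, boundedly invertible, sectionally holomorphic matrices. So a nonzero row solution of the basic problem with $n=0$ would give a nonzero homogeneous solution of the error problem. Therefore $\tau\ne0$. Then $M$ exists, and its transform is $M^\err$. Reading off $M_1$ from \eqref{norm} and \eqref{modas}, we obtain the Zakharov--Manakov formula \cite{ZM} for complex coupling.

\begin{proposition}\label{pr:as}
There is $T=T(\varphi,\mathcal D,\mathcal K)$ such that, if $t\ge T$ and \eqref{hyp} holds, then $\tau(x,t;\lambda)\ne0$ and
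\begin{equation}\label{as}
q=2\ii h\gamma^2\bigl(\beta_1+\ord(t^{-1/4})\bigr),\qquad\tilde q=2\ii h\gamma^{-2}\bigl(\beta_2+\ord(t^{-1/4})\bigr).
\end{equation}
In particular,
\begin{equation}\label{prod}
-2t\,\partial_x^2\log\tau=-2t\,q\tilde q=\nu(k_0,\lambda)+\ord(t^{-1/4}).
\end{equation}
The error terms are uniform.
\end{proposition}

\subsection{Convergence region $|\lambda|<\rho_\infty$}

For $0<\rho<\rho_\infty$ put
\[
\sigma(\rho)=\max\{\Im\nu(k,\lambda):\ k\in\R,\ |\lambda|=\rho\}.
\]
This number is positive, because $\nu(k,0)=0$ and $\nu(k,\cdot)$ is nonconstant for some $k$. By Proposition \ref{pr:G}, Proposition \ref{pr:as} applies for all $x\in\R$ and all $|\lambda|\le\rho$. So for large $t$ the function $q(x,t;\cdot)$ is holomorphic on that closed disc for every $x$. On its boundary, $|q|\le Ct^{\sigma(\rho)-1/2}$.

At a point $(k,\lambda)$ where the maximum is attained we have $\beta_1\beta_2=\nu\ne0$. Hence $|q(-4kt,t;\lambda)|\ge ct^{\sigma(\rho)-1/2}$ for large $t$. Combining these bounds with Cauchy's inequality, we obtain the next theorem.

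\begin{theorem}[convergence for $|\lambda|<\rho_\infty$]\label{th:conv}
Let $\varphi\not\equiv0$ be a Schwartz function and $0<\rho<\rho_\infty$. There are $T,c,C>0$ such that, for $t\ge T$,
\[
\sup_{n\ge0}\rho^n\|u_n(\cdot,t)\|_\infty\le Ct^{\sigma(\rho)-1/2},\qquad\sum_{n\ge0}\rho^n\|u_n(\cdot,t)\|_\infty\ge c\,t^{\sigma(\rho)-1/2}.
\]
Thus for $t\ge T$ and $|\lambda|<\rho$ the series \eqref{series} converges absolutely and uniformly in $x$. For real $\lambda$ its sum is the solution of \eqref{nls}.
\end{theorem}

\begin{remark}
For $|\lambda|<\rho_\infty$ and large $t$, accuracy $\varepsilon$ in the supremum norm is reached with $\ord(\log(t/\varepsilon))$ terms. The winding condition $|\Im\nu|<1/2$ of \cite{RS19} also acquires a meaning for the local equation. If $\sigma(\rho)<1/2$ and $|\lambda|<\rho$, the series converges uniformly in $x\in\R$, $t\ge T$. If $\sigma(|\lambda|)>1/2$, it still converges at each large time, but the sum of the norms of its terms grows like a power of $t$.
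\end{remark}

\subsection{Divergence region $|\lambda|>\rho_\infty$}

Let $\rho>\rho_\infty$. We show that $\rho(t)<\rho$ for all large $t$. Suppose, on the contrary, that
\begin{equation}\label{contra}
\text{the series \eqref{series} converges for all $x\in\R$ and all $|\lambda|<\rho$}
\end{equation}
along a sequence of times tending to $+\infty$. In this subsection $t$ runs through that sequence. We keep the name $q$ for the sum, which is consistent with Proposition \ref{pr:cont}.

\subsubsection{The case $\rho_\infty<\rho_a$}
By Definition \ref{def} and \eqref{beta}, there is $k_*\in\R$ such that $\beta_1$, evaluated at $k_0=k_*$, has a pole at a point $\lambda_*$ with $|\lambda_*|<\min(\rho,\rho_a)$. The function $\nu(k_*,\cdot)$ is nonconstant, so $\nu(k_*,\lambda)\notin\ii\mathbb Z$ on a small circle around $\lambda_*$. Proposition \ref{pr:as} applies on this circle with $x=-4k_*t$. It shows that $q/(2\ii h\gamma^2)\to\beta_1$ uniformly there. By \eqref{contra}, the functions $q/(2\ii h\gamma^2)$ are holomorphic inside the circle. So $\beta_1$ has no pole inside it, which is a contradiction.

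\subsubsection{The case $\rho_\infty=\rho_a$: absence of zeros}
We first show that \eqref{contra} implies
\begin{equation}\label{nozero}
\tau(x,t;\lambda)\ne0,\qquad x\in\R,\quad|\lambda|<\rho .
\end{equation}
By Proposition \ref{pr:tau} and the identity theorem, \eqref{dyson} holds in $|\lambda|<\rho$ for each $x$. Thus $(\tau\tau_{xx}-\tau_x^2)/\tau^2$ extends holomorphically to this disc.

Fix $x_0\in\R$ and $|\lambda_0|<\rho$. Choose $R\in(|\lambda_0|,\rho)$ such that $\tau(x_0,t;\cdot)$ has no zeros on $|\lambda|=R$. For $x$ near $x_0$, let $\mathfrak m_x$ be the counting measure of the zeros of $\tau(x,t;\cdot)$ in $|\lambda|<R$. For every integer $j\ge0$,
\[
\frac{\dd^2}{\dd x^2}\int\lambda^j\,\dd\mathfrak m_x=\frac1{2\pi\ii}\oint_{|\lambda|=R}\lambda^j\,\partial_\lambda\Bigl(\frac{\tau\tau_{xx}-\tau_x^2}{\tau^2}\Bigr)\dd\lambda=0 .
\]
A finitely supported measure is determined by these moments. Hence $\mathfrak m_x$ depends affinely on $x$ near $x_0$. The multiplicity $\mathfrak m_x(\{\lambda_0\})$ is an integer, so it is locally constant in $x$, and therefore constant on $\R$. It is zero because $\tau\to1$ as $x\to+\infty$. This proves \eqref{nozero}.

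\subsubsection{The case $\rho_\infty=\rho_a$: the Yang--Lee argument}
Choose $k_*\in\R$ and $|\lambda_*|=\rho_a$ with $a(k_*,\lambda_*)=0$. The entire function $P(\lambda)=(aa^*)(k_*,\lambda)$ vanishes at $\lambda_*$. By \eqref{nozero}, there is a branch $\ell(x,\lambda)$ of $\log\tau$ that is holomorphic in $|\lambda|<\rho$ and vanishes at $\lambda=0$. With $x_*=-4k_*t$, put
\[
\nu_t(\lambda)=-2t\bigl(\ell(x_*+1,\lambda)-2\ell(x_*,\lambda)+\ell(x_*-1,\lambda)\bigr),\qquad G_t=P'-2\pi P\,\nu_t' ,
\]
where the prime is the derivative in $\lambda$. Fix $\rho_2\in(\rho_a,\rho)$. By \eqref{taubound}, $\Re\ell\le Ct^4$ at the three points. The Borel--Carath\'eodory and Cauchy inequalities give
\begin{equation}\label{big}
|G_t|\le Ct^5,\qquad|\lambda|\le\rho_2 .
\end{equation}
On every closed disc of radius less than $\rho_a=\rho_\infty$, formula \eqref{prod} gives
\[
\nu_t(\lambda)=-2t\int_{-1}^1(1-|s|)\,\partial_x^2\ell(x_*+s,\lambda)\,\dd s=\nu(k_*,\lambda)+\ord(t^{-1/4}).
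\]
In $|\lambda|<\rho_a$ we also have $P'=2\pi P\,\partial_\lambda\nu(k_*,\cdot)$. Consequently, for every $\rho_1<\rho_a$,
\begin{equation}\label{small}
|G_t|\le C(\rho_1)\,t^{-1/4},\qquad|\lambda|\le\rho_1 .
\end{equation}
The exponents in \eqref{big} and \eqref{small} do not depend on $\rho_1$. Choose $\rho_1<\rho_a<\rho_3<\rho_2$ with $\rho_1$ and $\rho_3$ so close to $\rho_a$ that
\[
\alpha\coloneqq\frac{\log(\rho_3/\rho_1)}{\log(\rho_2/\rho_1)}<\frac1{21}.
\]
Hadamard's three circles theorem gives $|G_t|\le Ct^{(21\alpha-1)/4}\to0$ in $|\lambda|\le\rho_3$. However, on a small circle around $\lambda_*$,
\[
\frac1{2\pi\ii}\oint\frac{G_t}P\,\dd\lambda=\frac1{2\pi\ii}\oint\frac{P'}P\,\dd\lambda\ge1 .
\]
This contradiction completes the proof of the following theorem.

\begin{theorem}[divergence for $|\lambda|>\rho_\infty$]\label{th:div}
Let $\varphi\not\equiv0$ be a Schwartz function and $|\lambda|>\rho_\infty$. For every sufficiently large $t$ there is $x\in\R$ at which the terms $\lambda^nu_n(x,t)$ are unbounded. Together with Theorem \ref{th:conv}, this gives
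\[
\lim_{t\to+\infty}\rho(t)=\rho_\infty\in(0,\infty).
\]
\end{theorem}

\begin{corollary}[sharpness of $\pi/2$]\label{cor:sharp}
For every nonnegative Schwartz function $\varphi\not\equiv0$,
\[
\inf_{t\in\R}\rho(t)=\lim_{t\to+\infty}\rho(t)=\frac{\pi^2}{4\|\varphi\|_1^2}.
\]
\end{corollary}

\begin{proof}
At $k=0$ the matrices $V(x)$ commute, and $a(0,\lambda)=\cos(\lambda^{1/2}\|\varphi\|_1)$. Hence $\rho_\infty\le\rho_a\le\pi^2/(4\|\varphi\|_1^2)$. Now apply Theorems \ref{th:all} and \ref{th:div}.
\end{proof}

\begin{remark}
For $\varphi=\operatorname{sech}x$ the threshold is $|\lambda|=1/4$. So at every sufficiently large time the series fails to converge at some point, both for the soliton $\e^{\ii t}\operatorname{sech}x$, which corresponds to $\lambda=1$, and for the defocusing solution with $\lambda=-1$.
\end{remark}

\begin{remark}
The limit of $\rho(t)$ as $t\to-\infty$ is obtained by replacing $\varphi$ with $\bar\varphi$. We make no claim on the circle $|\lambda|=\rho_\infty$. The condition on poles in Definition \ref{def} can matter only if $|\Im\nu|$ reaches $1$ in $|\lambda|<\rho_a$. The theorems cover both possibilities, and we do not decide here for which data, if any, $\rho_\infty<\rho_a$.
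\end{remark}

\appendix
\section{Proof of Proposition \ref{pr:tau}}\label{app}

We split the reflection coefficient into a regular part and a part that continues to a half-plane. Cutting the potential to avoid spectral singularities goes back to Zhou \cite{Z2}, and splittings of this kind are used for Hankel operators in \cite{GR}. We treat $K_1$. The operator $K_2$ is handled in the same way in the lower half-plane. Fix $R>0$, and let $|\lambda|\le R$.

\begin{proof}[Continuation in $\lambda$]
Choose $y_0$ with $R^{1/2}\int_{y_0}^\infty|\varphi|\le1$. Then $S=S^{\mathrm r}S^{\mathrm l}$, where $S^{\mathrm r}$ and $S^{\mathrm l}$ are the scattering matrices of $\varphi\mathbf 1_{x>y_0}$ and $\varphi\mathbf 1_{x<y_0}$. By the first bound in \eqref{abound}, which holds for any integrable potential, $a^{\mathrm r}=S^{\mathrm r}_{11}$ is bounded away from zero in $\overline{\C^+}$. Since $\det S^{\mathrm r}=1$,
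\[
r_1=r_1^{\mathrm r}+G,\qquad r_1^{\mathrm r}=\frac{S^{\mathrm r}_{21}}{a^{\mathrm r}},\qquad G=\frac{S^{\mathrm l}_{21}}{a^{\mathrm r}a}.
\]
The function $r_1^{\mathrm r}$ is smooth on $\R$. The function $S^{\mathrm l}_{21}=-\lambda\int_{-\infty}^{y_0}\bar\varphi(y)\e^{-2\ii ky}Y_{11}(y)\,\dd y$ is holomorphic in $\C^+$ and continuous in $\overline{\C^+}$.

Choose $A$ such that $|a|\ge1/2$ for $k\in\overline{\C^+}$, $|k|\ge A$. Let $\eta_0\in C_c^\infty(\R)$ equal $1$ on $[-A,A]$, and put
\[
\eta(k)=\bigl(\eta_0(\Re k)+\ii\,\Im k\;\eta_0'(\Re k)\bigr)\,\eta_0(\Im k).
\]
Then $\eta=1$ for $|k|\le A$, and $|\bar\partial\eta|\le C|\Im k|$. For small $\lambda$, $G$ is holomorphic in $\C^+$, and Stokes' formula gives
\begin{equation}\label{split}
K_1=K'+K'',\qquad K''=\iint_{\C^+}c(k)\,e_k\otimes e_k\,\dd^2k,\qquad c=\frac\ii\pi\,\bar\partial\eta\,G\,\e^{2\ii kx+4\ii k^2t}.
\end{equation}
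Here $e_k(s)=\e^{\ii ks}$, the operator $e_k\otimes e_k$ has kernel $e_k(s)e_k(s')$, and $K'$ is defined like $K_1$ with $r_1$ replaced by $(1-\eta)r_1+\eta r_1^{\mathrm r}$.

This last function is holomorphic in $|\lambda|<R$ with values in $\mathcal S$. On the support of $\bar\partial\eta$, the function $G$ is bounded and holomorphic in $|\lambda|<R$. Since $\|e_k\|^2=(2\Im k)^{-1}$, the integral for $K''$ converges in trace norm, and so do its derivatives in $x$. Thus \eqref{split} continues $K_1$ to $|\lambda|<R$ as a Hilbert--Schmidt operator that is holomorphic in $\lambda$ and smooth in $x$. By dominated convergence its Hilbert--Schmidt norm tends to $0$ as $x\to+\infty$. Since $R$ is arbitrary, the first part of the proposition follows.
\renewcommand{\qed}{}
\end{proof}

\begin{proof}[Proof of \eqref{taubound}]
Let $|x|\le C_0t$ and $t\ge1$. If $F(2x+s+s')$ is the kernel of $K'$, Plancherel's theorem gives
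\[
\|K'\|_{\mathrm{HS}}^2\le\int_\R(|y|+2|x|)\,|F(y)|^2\,\dd y\le Ct .
\]
The function $c$ is supported in a fixed bounded set, and $|c(k)|\le C\,\Im k\;\e^{Ct\Im k}$. So the region $\Im k\le1/t$ contributes to $K''$ an operator of bounded trace norm.

Cover the rest of the support by $\ord(t^2)$ discs of radius $1/(4t)$, with centers $k_j$ satisfying $\Im k_j\ge1/t$, and assign each point to one disc. We have
\[
\frac{\|s^ne_{k_j}\|}{n!}=\frac{\sqrt{(2n)!}}{n!\,(2\Im k_j)^{n+1/2}}\le t^{n+1/2}.
\]
Hence on the $j$th disc the first $N$ terms of the Taylor series of $e_k$ at $k_j$ approximate $e_k$ within $2t^{1/2}4^{-N}$. Replace the left factor $e_k$ in \eqref{split} by these terms, with $N=\lceil C_1t\rceil$ and $C_1$ large. The resulting operator has rank $\ord(t^3)$ and norm at most $\e^{Ct}$, and the error has trace norm at most $1$.

Therefore $K_j=B_j+E_j$ for $j=1,2$, with $\|B_j\|_{\mathrm{HS}}^2\le Ct$, $\operatorname{rank}E_j\le Ct^3$ and $\|E_j\|\le\e^{Ct}$. The operator $K_2K_1$ has norm at most $\e^{Ct}$, and it differs from $B_2B_1$ by an operator of rank $d\le Ct^3$. Its singular values thus satisfy $s_{n+d}(K_2K_1)\le s_n(B_2B_1)$. By Weyl's inequality,
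\[
|\tau|\le\prod_n\bigl(1+s_n(K_2K_1)\bigr)\le(1+\e^{Ct})^d\exp\bigl(\|B_1\|_{\mathrm{HS}}\|B_2\|_{\mathrm{HS}}\bigr)\le\e^{Ct^4}.\qedhere
\]
\end{proof}

\end{document}
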